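\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\gldim}{gl.dim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\mathrm{mod}^{\Z}A}
\newcommand{\st}{\underline{\mathrm{mod}}^{\Z}A}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Kac}{\mathsf{K}_{\mathrm{ac}}(\mathrm{proj}^{\Z}A)}
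\newcommand{\HH}{\mathcal{H}}
\newcommand{\tr}{\mathsf{t}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Truncating complete resolutions]{Realizing stable categories by truncating complete resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a positively graded self-injective algebra.
Yamaura proved that the stable category of $\Z$-graded $A$-modules is triangle-equivalent to the derived category of an algebra exactly when $A_0$ has finite global dimension.
We give a short proof of his theorem, valid over any field.
The equivalence applies one truncation functor to each term of a complete resolution.
It is fully faithful because the part which is cut off is the direct sum of an acyclic complex and a bounded below complex of injectives.
No tilting theorem, singularity category or Serre duality is needed.
\end{abstract}

\maketitle

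\tableofcontents

\section{Introduction}

Representation theory supplies two basic kinds of triangulated categories: derived categories of algebras, and stable categories of self-injective algebras.
Happel \cite{Ha1,Ha2} discovered that they can coincide.
If $\Lambda$ has finite global dimension and $A=\Lambda\oplus D\Lambda$ is its trivial extension, with $D\Lambda$ placed in degree $1$, then
\begin{equation}\label{happel}
\st\simeq\Db(\md\Lambda).
\end{equation}
Chen \cite{Ch} extended this to well-graded self-injective algebras, by reducing them to trivial extensions.
Yamaura \cite{Ya} then settled the case of an arbitrary positive grading.

\begin{thm}[{\cite[Theorem 1.3]{Ya}}]\label{main}
For a positively graded self-injective algebra $A$, the following are equivalent.
\begin{enumerate}
\item $\gldim A_0<\infty$.
\item There is a tilting object in $\st$.
\item $\st$ is triangle-equivalent to $\Kb(\proj\Lambda)$ for some algebra $\Lambda$.
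\item $\st$ is triangle-equivalent to $\Db(\md\Lambda)$ for some algebra $\Lambda$.
\end{enumerate}
Moreover, every algebra $\Lambda$ as in {\rm(3)} has finite global dimension.
\end{thm}

The proof in \cite{Ya} starts from a candidate tilting object.
Its self-extensions are shown to vanish, two inductions show that it generates, its stable endomorphism algebra is computed, and the global dimension of this algebra is controlled by triangular matrix algebras.
The equivalence then comes either from Keller's tilting theorem \cite{Ke}, or from Rickard's description of $\st$ as a singularity category \cite{Ri2}.
The implication (4) $\Rightarrow$ (1) uses Serre duality and Happel's theorem on Auslander--Reiten triangles \cite{Ha2}.
Later work has carried the method to Iwanaga--Gorenstein algebras \cite{LZ,KMY}.
We go in another direction and ask the following.

\begin{ques}
Can the equivalence be written down, and checked on all objects at once, without first proving that some object is tilting?
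\end{ques}

Our answer is as follows.
For a graded module $X$, let $\tr X$ be the sum of the images of all maps to $X$ from projective modules which vanish in positive degrees.
Put
\[
LX:=X/(\tr X\oplus X_{>0}),\qquad T:=\bigoplus_{i\in\Z}L(A(i)),\qquad \Gamma:=\End(T).
\]

\begin{thm}[Theorem \ref{equiv}]\label{intro_equiv}
Suppose that $\gldim A_0<\infty$. Then $\gldim\Gamma<\infty$, and applying $L$ termwise to complete resolutions gives a triangle-equivalence
\[
\st\longrightarrow\Kb(\add T)\simeq\Db(\md\Gamma).
\]
\end{thm}

The proof consists of two observations.
For a complete resolution $C$, the complex $\tr C$ is a bounded below complex of injectives, and $C_{>0}$ is acyclic.
Neither receives a nonzero map, up to homotopy, from a complete resolution, so the functor is fully faithful.
Next, if $X=LX$, then $L$ turns the complete resolution of $X$ into a finite resolution by $\add T$.
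This gives density and $\gldim\Gamma<\infty$ together.
That $T$ is tilting is a consequence.
For the converse, we treat (2), (3) and (4) simultaneously by computing one stable Hom-space.
Besides basic facts on modules and complexes, we use only the comparison theorem for resolutions, in the forms recalled in subsection \ref{complete}.

The module $T$ is due to Yamaura (Remark \ref{rmk_T}), and the idea of keeping only a window of a complete resolution also has a history.
It appears for exterior algebras in \cite{EFS} and \cite[Section 6]{EES}, and it underlies Orlov's theorem \cite{Or}.
Two constructions are especially close to ours.
Krause and Le \cite[Section 7]{KL} obtain an adjoint of Happel's functor by applying $\Hom_{\widehat\Lambda}(\Lambda,-)$ to acyclic complexes over the repetitive algebra $\widehat\Lambda$.
Minamoto and Yamaura \cite{MY} pass to a quasi-Veronese algebra and take the degree $0$ generators of an acyclic complex.
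For an Iwanaga--Gorenstein algebra, this realizes the stable category as an admissible subcategory of the derived category of a Beilinson algebra.
For the algebra $A$ in \eqref{happel}, our $L$ is the functor of \cite{MY} and is dual to that of \cite{KL}.
What we add is a choice of window which gives an equivalence for every positive grading, and the direct verification described above.

The paper \cite{Ya} also contains a second theorem, which compares $\Z/\ell\Z$-graded modules with derived-orbit categories.
We do not revisit it.

\medskip

Section \ref{prelim} recalls standard facts on resolutions.
In section \ref{proofs}, we prove Theorem \ref{intro_equiv} in subsections \ref{functor} and \ref{equivalence}, and the rest of Theorem \ref{main} in subsections \ref{converse} and \ref{others}.
We close with two examples.

\medskip

\noindent\textbf{Conventions.}
We work over an arbitrary field $K$, and $D$ is the $K$-dual.
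Algebras are finite dimensional (possibly zero), and modules are finitely generated right modules.
We fix a self-injective algebra $A=\bigoplus_{i\geq0}A_i$.
All $A$-modules are $\Z$-graded, and $\Hom$, $\End$ and $\sHom$ refer to maps of degree $0$.
We put $X(i)_j=X_{i+j}$.
We say that $X$ \emph{lives in} a set of degrees if $X_j=0$ for all $j$ outside that set.
An object $U$ of a triangulated category is \emph{tilting} if $\Hom(U,U[i])=0$ for $i\neq0$ and no proper thick subcategory contains $U$.

\section{Preliminaries}\label{prelim}

Nothing in this section is new.

\subsection{Positively graded algebras}

We refer to \cite{GG} for the following facts.
The category $\gr$ has projective covers and injective hulls, and its projective and injective objects coincide.
The indecomposable ones are the modules $eA(i)$ with $e$ a primitive idempotent of $A_0$, and each of them has a simple socle.
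The radical of a module $X$ is $X(\rad A_0\oplus A_{>0})$.

Since $A$ is positively graded, $X_{>0}:=\bigoplus_{j>0}X_j$ is a submodule of $X$.
Put $X_{\leq0}:=X/X_{>0}$.
Both $(-)_{>0}$ and $(-)_{\leq0}$ are exact functors.

\begin{lem}\label{degrees}
Let $P_\bullet\to X$ be a minimal projective resolution and $X\to I^\bullet$ a minimal injective resolution in $\gr$.
\begin{enumerate}
\item If $X$ lives in degrees $\geq m$, then so does each $P_i$, and $(P_\bullet)_m$ is a minimal projective resolution of the $A_0$-module $X_m$.
\item If $X$ lives in degrees $\leq m$, then so does each $I^i$.
\item If $\gldim A_0<\infty$, then for $i\gg0$ the module $P_i$ lives in degrees $>0$ and $I^i$ lives in degrees $\leq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction on $i$, each $P_i$ is a direct sum of modules $eA(-j)$ with $j\geq m$.
So $(P_i)_m$ is a projective $A_0$-module with radical $(\rad P_i)_m$, and the claim follows by exactness of $(-)_m$.

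(2) Apply (1) to the $A^{\mathrm{op}}$-module $DX$.

(3) Let $d=\gldim A_0$.
If $X$ lives in degrees $\geq m$, then $(P_{d+1})_m=0$ by (1), so $\Omega^{d+1}X$ lives in degrees $\geq m+1$.
Iterating gives the claim for $P_i$.
The claim for $I^i$ follows by applying $D$, since $\gldim A_0^{\mathrm{op}}=d$.
\end{proof}

\subsection{Complete resolutions}\label{complete}

For complexes $C$ and $E$, let $\Hom^\bullet(C,E)$ be the usual complex with $n$-th term $\prod_i\Hom(C^i,E^{i+n})$.
Its $0$-th cohomology is the space of chain maps modulo homotopy.

\begin{lem}[{\cite[Corollary 10.4.7]{We}}]\label{comparison}
Let $E$ be an acyclic complex.
Then $\Hom^\bullet(P,E)$ is acyclic for every bounded above complex $P$ of projectives, and $\Hom^\bullet(E,I)$ is acyclic for every bounded below complex $I$ of injectives.
\end{lem}

Splicing the two minimal resolutions of $X$ gives its \emph{complete resolution}
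\[
C_X:=(\cdots\to P_1\to P_0\to I^0\to I^1\to\cdots),
\]
where $P_0$ is in cohomological degree $0$.
It belongs to the homotopy category $\Kac$ of acyclic complexes of graded projective modules.
The next lemma holds for every Frobenius category.

\begin{lem}[{\cite[Theorem 4.4.1]{Bu}, \cite[Section 4.4]{Kr}}]\label{acyclic}
The functor $C\mapsto\Cok(C^{-1}\to C^0)$ is a triangle-equivalence $\Kac\to\st$, with quasi-inverse $X\mapsto C_X$.
\end{lem}

\section{Realizing stable categories by truncation}\label{proofs}

In this section, we prove Theorem \ref{main}.

\subsection{The truncation functor}\label{functor}

This subsection needs no assumption on $A_0$.

\begin{df}
A projective module is \emph{low} if it lives in degrees $\leq0$.
For $X\in\gr$, let $\tr X$ be the sum of the images of all maps from low projectives to $X$.
This submodule lives in degrees $\leq0$, so $\tr X\cap X_{>0}=0$.
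We put
\[
LX:=X/(\tr X\oplus X_{>0}),\qquad
\HH:=\{X\in\gr\mid \tr X=0=X_{>0}\}.
\]
\end{df}

Both $\tr$ and $L$ are additive functors.
The condition $\tr X=0$ says that $\Hom(N,X)=0$ for all low projectives $N$.
Since $\Hom(N,-)$ is exact, $\HH$ is a Serre subcategory of $\gr$.
Note that $LX=0$ if $X$ is a low projective or lives in degrees $>0$.
Hence only finitely many summands of
\[
T:=\bigoplus_{i\in\Z}L(A(i))
\]
are nonzero, and $LP\in\add T$ for every projective $P$.
Let $\Gamma:=\End(T)$.

\begin{lem}\label{basic}
\begin{enumerate}
\item $L$ is left adjoint to the inclusion $\HH\to\gr$.
\item $T$ is a projective generator of $\HH$. Thus $\Hom(T,-)$ is an equivalence $\HH\to\md\Gamma$ taking $\add T$ to $\proj\Gamma$.
\item If $P$ is projective, then $\tr P$ is a direct summand of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A map from a low projective to $LX$ lifts to $X$, where it lands in $\tr X$; so it is zero.
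Hence $LX\in\HH$.
Every map from $X$ to an object of $\HH$ kills $\tr X$ and $X_{>0}$, and so factors uniquely through $LX$.

(2) By (1), we have $\Hom(T,Y)=\bigoplus_i\Hom(A(i),Y)=\bigoplus_iY_{-i}$ for $Y\in\HH$.
This is an exact and faithful functor of $Y$.

(3) We may assume that $P$ is indecomposable.
If $P$ is low, then $\tr P=P$.
Otherwise $P_{>0}\neq0$.
Since $P$ has a simple socle, any two nonzero submodules of $P$ meet.
As $\tr P\cap P_{>0}=0$, we get $\tr P=0$.
\end{proof}

\subsection{The triangle-equivalence}\label{equivalence}

In this subsection, we assume $\gldim A_0<\infty$.
Applied termwise, $L$ gives a triangle-functor $\Kac\to\mathsf{K}(\add T)$.
By Lemma \ref{degrees} (3), each $LC_X$ is bounded.
So Lemma \ref{acyclic} gives a triangle-functor
\[
\Phi:\st\longrightarrow\Kb(\add T),\qquad X\longmapsto LC_X.
\]

\begin{thm}\label{equiv}
The algebra $\Gamma$ has finite global dimension, and $\Phi$ is a triangle-equivalence with $\Phi(T)\simeq T$. Consequently
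\[
\st\simeq\Kb(\proj\Gamma)\simeq\Db(\md\Gamma).
\]
\end{thm}

We deduce this from two propositions.

\begin{prop}\label{ff}
The functor $\Phi$ is fully faithful.
\end{prop}

\begin{proof}
Let $C=C_X$ and $C'=C_Y$, and consider the exact sequence of complexes
\[
0\longrightarrow \tr C'\oplus C'_{>0}\longrightarrow C'\longrightarrow LC'\longrightarrow0.
\]
It stays exact under $\Hom^\bullet(C,-)$, because the terms of $C$ are projective.
We apply Lemma \ref{comparison} to each summand on the left.

The complex $\tr C'$ consists of injectives by Lemma \ref{basic} (3), and it is bounded below by Lemma \ref{degrees} (3).
Since $C$ is acyclic, $\Hom^\bullet(C,\tr C')$ is acyclic.

The complex $C'_{>0}$ is acyclic.
By Lemma \ref{degrees} (3), there is $n$ such that $C^i$ lives in degrees $\leq0$ for $i>n$.
These terms have no nonzero maps to the terms of $C'_{>0}$.
So $\Hom^\bullet(C,C'_{>0})$ does not change when we replace $C$ by $(\cdots\to C^{n-1}\to C^n\to0)$, and hence it is acyclic.

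Therefore the map
\[
\Hom^\bullet(C,C')\longrightarrow\Hom^\bullet(C,LC')=\Hom^\bullet(LC,LC')
\]
is a quasi-isomorphism, where the equality is Lemma \ref{basic} (1).
This map is $f\mapsto Lf$, and taking $H^0$ finishes the proof.
\end{proof}

\begin{prop}\label{res}
If $X\in\HH$, then $\Phi(X)$ is a projective resolution of $X$ in $\HH$.
\end{prop}

\begin{proof}
Let $P_\bullet$ and $I^\bullet$ be the two halves of $C_X$.
By Lemma \ref{degrees} (2), each $I^i$ is low, so $LI^i=0$.

The projective cover $P_0\to X$ kills $\tr P_0$, since $\tr X=0$.
Thus $\tr P_0$ lies in $\rad P_0$.
It is also a direct summand of $P_0$, so it is zero.
Then $\tr(\Omega X)=0$, and repeating the argument gives $\tr P_i=0$ for all $i$.

Hence $LC_X=(P_\bullet)_{\leq0}$.
As $(-)_{\leq0}$ is exact, this is a resolution of $X_{\leq0}=X$.
Its terms lie in $\add T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
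Since $\Phi(X)$ is bounded, Proposition \ref{res} shows that every object of $\HH\simeq\md\Gamma$ has finite projective dimension.
So $\gldim\Gamma<\infty$.
The same proposition gives $\Phi(X)\simeq X$ for $X\in\add T$.
By Proposition \ref{ff}, the essential image of $\Phi$ is closed under shifts and cones.
Every bounded complex is built from its terms by these operations, so $\Phi$ is dense.
\end{proof}

This proves the implications (1) $\Rightarrow$ (3) and (1) $\Rightarrow$ (4) of Theorem \ref{main}.
We also have (3) $\Rightarrow$ (2), since $\Lambda$ is a tilting object of $\Kb(\proj\Lambda)$.

\begin{rmk}\label{rmk_T}
Theorem \ref{equiv} shows that $T$ is a tilting object of $\st$ with stable endomorphism algebra $\Gamma$.
By the proof of Lemma \ref{basic} (3), $T$ is obtained from $\bigoplus_{i\geq0}A(i)_{\leq0}$ by deleting the projective summands.
So $T$ and $\Gamma$ are the module $\underline{T}$ and the algebra $\Gamma$ of \cite[Section 3.2]{Ya}.
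\end{rmk}

\subsection{Necessity of finite global dimension}\label{converse}

In this subsection, we drop the assumption on $A_0$ and prove the remaining implications.
Consider the condition
\begin{equation}\label{neg}
\text{for all }X,Y\in\st,\qquad \sHom(X,Y[-i])=0\quad\text{for }i\gg0.
\end{equation}
It follows from (4), because there are no negative extensions between modules.
It also follows from (2).
Indeed, it holds when $X=Y$ is a tilting object, and when one of $X$, $Y$ is fixed, it defines a thick subcategory in the other variable.
So the next proposition gives both (2) $\Rightarrow$ (1) and (4) $\Rightarrow$ (1).
It is a variant, with negative shifts in place of positive ones, of the argument for (2) $\Rightarrow$ (1) in \cite{Ya}, which follows \cite{AI}.

\begin{prop}
If \eqref{neg} holds, then $\gldim A_0<\infty$.
\end{prop}

\begin{proof}
Let $S$ be a simple $A_0$-module, regarded as an $A$-module living in degree $0$.
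Let $P_\bullet$ be its minimal projective resolution in $\gr$.
For $i\geq1$, the differential $P_i\to P_{i-1}$ kills $\Soc P_i$.
Otherwise it would embed an indecomposable summand of $P_i$ into $\rad P_{i-1}$.
The image would be injective, hence a nonzero direct summand of $P_{i-1}$ inside the radical, which is impossible.

Let $E=\Soc A$ and $i\geq1$.
Every map $E\to P_i$ lands in $\Soc P_i\subset\Omega^{i+1}S$.
If a map $E\to\Omega^{i+1}S$ factors through a projective, then it factors through $P_{i+1}\to\Omega^{i+1}S$, which kills the socle; so it is zero.
Thus
\[
\Hom(E,P_i)=\sHom(E,\Omega^{i+1}S)=\sHom(E,S[-i-1]).
\]
By \eqref{neg}, this vanishes for $i\gg0$.
Then $P_i$ has no nonzero summand $eA$, because $\Soc(eA)$ is a summand of $E$.
Since $P_i$ lives in degrees $\geq0$, this means $(P_i)_0=0$.
By Lemma \ref{degrees} (1), $S$ has finite projective dimension over $A_0$.
\end{proof}

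\subsection{Global dimension of the other algebras}\label{others}

By Theorem \ref{equiv}, the last assertion of Theorem \ref{main} follows from the next lemma.
The lemma is a well-known consequence of Rickard's Morita theory \cite{Ri1}.
We include a direct argument, so that the proof does not depend on that theory.

\begin{lem}
Let $\Lambda$ and $\Gamma$ be algebras with $\gldim\Gamma<\infty$.
If $\Kb(\proj\Lambda)$ and $\Db(\md\Gamma)$ are triangle-equivalent, then $\gldim\Lambda<\infty$.
\end{lem}

\begin{proof}
Identify the two categories.
An object $X$ then has two kinds of cohomology, $H^i_\Lambda X=\Hom(\Lambda,X[i])$ and $H^i_\Gamma X=\Hom(\Gamma,X[i])$.
Choose $c\geq0$ such that each of $\Lambda$, $\Gamma$ is a complex of projectives over the other, with terms in degrees $-c,\ldots,c$.
Then any degree in which one cohomology of $X$ is nonzero lies within distance $c$ of a degree in which the other is nonzero.

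Let $S$ be a simple $\Lambda$-module with projective resolution $Q_\bullet$.
Take $n>4c$ and let $X=(Q_n\to\cdots\to Q_0)$.
Then $H_\Lambda X$ is confined to the degrees $-n$ and $0$, so $H^i_\Gamma X=0$ for $-n+c<i<-c$.
The standard truncation in $\Db(\md\Gamma)$ gives a triangle $X'\to X\to X''\to X'[1]$ with $H_\Gamma X'$ in degrees $\leq-n+c$ and $H_\Gamma X''$ in degrees $\geq-c$.
So $H_\Lambda X'$ lies in degrees $\leq-n+2c<-2c$, and $H_\Lambda X''$ lies in degrees $\geq-2c$.
By the long exact sequence, $H_\Lambda X''$ is $S$, placed in degree $0$.
Since $X''\in\Kb(\proj\Lambda)$, the module $S$ has finite projective dimension.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\subsection{Examples}

The first example recovers the results of Happel and Chen.

\begin{ex}
Suppose that $\Soc A\subset A_\ell$ for some $\ell\geq1$.
Then $eA(i)$ is low exactly when $i\geq\ell$.
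So $\HH$ consists of the modules living in degrees $1-\ell,\ldots,0$, and $T=\bigoplus_{i=0}^{\ell-1}A(i)_{\leq0}$.
Hence $\Gamma$ is the Beilinson algebra $(A_{j-i})_{1\leq i,j\leq\ell}$, as in \cite{Ch}.
For $A=\Lambda\oplus D\Lambda$ we have $\ell=1$ and $\Gamma=\Lambda$, and the equivalence \eqref{happel} is $X\mapsto(C_X\otimes_A\Lambda)_0$.
\end{ex}

The second example shows that in general $\HH$ is not cut out by degrees alone.

\begin{ex}
Let $A$ be given by arrows $\alpha:1\to2$ of degree $0$ and $\beta:2\to1$ of degree $1$, with $\alpha\beta=0=\beta\alpha$.
The low indecomposable projectives are $e_1A(i)$ for $i\geq0$ and $e_2A(i)$ for $i\geq1$.
Of the two simple modules $S_1$, $S_2$ living in degree $0$, only $S_2$ belongs to $\HH$.
We get $\HH=\add S_2$ and $\st\simeq\Db(\md K)$.
\end{ex}

\end{document}
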